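# The constant in the mean central limit theorem is at most 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n$ be the distribution function of a standardized sum of independent random variables with Lyapunov ratio $L$, and let $\Phi$ be the standard normal distribution function. We prove that
$$\|F_n-\Phi\|_1\le \tfrac23L,$$
which improves the constant $1$ of Goldstein and Tyurin. We also show that the best constant valid for all sums with $L\le t$ is
$$\tfrac12+\tfrac5{144}t^2+o(t^2)\qquad\text{as }t\to0.$$
The summands need not be identically distributed, and only third moments are assumed.

## 1. Introduction

A mean central limit theorem bounds the area between the distribution function of a sum and that of its normal approximation. For integrable $X$ and $Y$ with distribution functions $F$ and $G$, this area is
$$D(X,Y)=\|F-G\|_1=\int_0^1|F^{-1}-G^{-1}|=\max_h\,\bigl(Eh(X)-Eh(Y)\bigr),$$
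the maximum being over 1-Lipschitz functions. Throughout, $Z$ is standard normal, with distribution function $\Phi$ and density $\varphi$.

**Theorem 1.1.** *Let $X_1,\dots,X_n$ be independent, with mean zero, finite absolute third moments and $\sigma^2=\sum_iEX_i^2>0$. The distribution function $F_n$ of $W=\sigma^{-1}\sum_iX_i$ satisfies*
$$\|F_n-\Phi\|_1\le\frac2{3\sigma^3}\sum_{i=1}^nE|X_i|^3 .$$

From now on we take $\sigma=1$ and write
$$\delta=\|F_n-\Phi\|_1,\quad\sigma_i^2=EX_i^2,\quad\beta_i=E|X_i|^3,\quad L=\sum_i\beta_i,\quad L_4=\sum_iEX_i^4,\quad W_i=W-X_i .$$
Let $c(t)$ be the supremum of $\delta/L$ over all such sums with $L\le t$, so that $c(\infty)$ is the best universal constant.

Goldstein [4] and, independently, Tyurin [10] proved that $c(\infty)\le1$. To our knowledge this has remained the best upper bound, even for identically distributed summands; see [2, 7]. Goldstein also noted that a single symmetric sign gives $c(\infty)\ge c_*=0.535377\ldots$.

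For copies of one fixed distribution, Esseen [3] computed the limit of $\delta/L$ as $n\to\infty$, and Zolotarev [11] showed that its largest value is $1/2$. Our second result makes this uniform over all independent sums and finds the next term. For uniform asymptotics in the supremum norm, see [1, 6].

**Theorem 1.2.** *As $t\to0$,*
$$c(t)=\frac12+\frac5{144}t^2+o(t^2).$$
*The expansion is attained by sums of identically distributed symmetric signs.*

In particular, $\delta\le c_*L$ whenever $L$ is below an absolute threshold. We do not prove this inequality for all $L$.

Theorem 1.1 combines a fourth moment bound with a reduction to bounded summands.

**Proposition 1.1.** *If $L_4<\infty$, then $\delta\le0.5575\,L+0.0825\sqrt{L_4}$.*

**Lemma 1.1.** *If $\delta>\frac23L$ for some sum, then $\delta>\frac23L$ for a sum with $\max_i|X_i|\le\frac74L$.*

The latter sum would have $L_4\le\frac74L^2$. Since $0.5575+0.0825\sqrt{7/4}<0.66664$, Theorem 1.1 follows.

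Like [4, 10], we use Stein's method and the zero bias transformation of Goldstein and Reinert [5]. The main new tool is the identity for $\Theta'$ in (1.1), which replaces the supremum bound on the second derivative of the Stein solution. For Lemma 1.1 we vary a worst case sum and compare it with the sum having one term fewer. He and Cheng [6] use this strategy to bound the support of extremal distributions in the identically distributed Berry–Esseen problem.

Lemma 1.1 is proved in Section 2, Proposition 1.1 in Section 3, and Theorem 1.2 in Sections 4 and 5. We first give two preliminary lemmas.

For a 1-Lipschitz function $h$, let
$$f(x)=-\frac1{\varphi(x)}\int_x^\infty\bigl(h-Eh(Z)\bigr)\varphi,$$
so that $f'-xf=h-Eh(Z)$. Put
$$g=f',\qquad q=(xf)'=f+xg,\qquad\Theta=2fg+xg^2 .$$

**Lemma 1.2.** *We have $|f|,|g|,|q|\le1$ and $|\Theta|\le1/\sqrt6$. Almost everywhere,*
$$g'=h'+q,\qquad\Theta'=3g^2+2g'(g'-h').\tag{1.1}$$

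*Proof.* Differentiation gives (1.1). Let $\nu(x)=P(Z>x)/E(Z-x)_+$. Then $\nu>\max(x,0)$, because $P(Z>x)-xE(Z-x)_+=E(Z-x)_+^2$. The positive function $N=2\nu-x$ satisfies
$$N'=\tfrac12(N^2-x^2)-3.$$
If $N<\sqrt6$ at some point, then $N'<-x^2/2$ from that point on, contradicting positivity. Hence $N\ge\sqrt6$.

Integrating by parts in the definition of $f$ and substituting $h-Eh(Z)=g-xf$ gives
$$f(x)E(Z-x)_++g(x)P(Z>x)=-\int_x^\infty h'(y)P(Z>y)\,dy.$$
Thus $|f+\nu g|\le1$, and
$$\Theta=2(f+\nu g)g-Ng^2\le2|g|-\sqrt6\,g^2\le1/\sqrt6.$$
Applying this to $h(-x)$ gives $|f(x)-\nu(-x)g(x)|\le1$ and $\Theta\ge-1/\sqrt6$. Both $0$ and $x$ lie between $-\nu(-x)$ and $\nu(x)$, so $|f|,|q|\le1$. Finally, $|g(x)|\le2/(\nu(x)+\nu(-x))\le2/\sqrt6$. ∎

If $Y$ has mean zero and variance $v>0$, its zero bias transform $Y^*$ is characterized by $E[Yu(Y)]=vEu'(Y^*)$. We use a construction from [5]. Let $X_i'$ be an independent copy of $X_i$, and define the law of a triple $(I,X,X')$ by
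$$Eu(I,X,X')=\frac12\sum_iE\bigl[(X_i-X_i')^2u(i,X_i,X_i')\bigr].$$
Write $E'$ for conditional expectation given the triple, and set
$$\ell=|X-X'|,\quad d=X+X',\quad r=\max(\ell,|d|),\quad\Lambda=\frac{r^2+d^2}{2r},\quad\omega=\Bigl(\frac{\ell^2}{12}+\frac{d^2}4\Bigr)^{1/2}.$$
Given the triple, with $I=i$, let $W_I$ have the law of $W_i$, and let $s$ be independent of it and uniform on $[-\ell/2,\ell/2]$. Put
$$w=W_I+d/2,\qquad W^*=w+s,\qquad\zeta=s-d/2.$$
Thus $\zeta$ is conditionally uniform between $-X$ and $-X'$.

**Lemma 1.3.** *The variable $W^*$ is a zero bias transform of $W$. For Lipschitz $u$,*
$$Eu(W)-Eu(W^*)=E[\zeta u'(W^*)],\qquad E\bigl(E'u'(W^*)\bigr)^2\le\operatorname{Var}u(W).\tag{1.2}$$
*Moreover,*
$$E'|\zeta|=\Lambda/2,\quad E'\zeta^2=\omega^2,\quad E\Lambda=L,\quad E\omega^2=L_4/3,\quad\omega\le\sqrt{3/8}\,\Lambda,\tag{1.3}$$
*and $\omega\le\Lambda/\sqrt3$ when $XX'\ge0$.*

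*Proof.* With $\bar u_i(x)=Eu(W_i+x)$,
$$E'u'(W^*)=\frac{\bar u_I(X)-\bar u_I(X')}{X-X'}.$$
The mean of this quotient is $\sum_i\operatorname{Cov}(X_i,\bar u_i(X_i))=E[Wu(W)]$. Its second moment is $\sum_i\operatorname{Var}\bar u_i(X_i)$, which is at most $\operatorname{Var}u(W)$ by Bessel's inequality.

Next, $\sigma_i^2Eu(W)=E[X_i'(X_i'-X_i)u(W_i+X_i)]$. Symmetrizing and summing gives
$$Eu(W)=E\,\frac{Xu(W_I+X')-X'u(W_I+X)}{X-X'}=E[u(W^*)+\zeta u'(W^*)],$$
where the last step integrates the derivative of $\zeta u(W^*)$ with respect to $s$.

The conditional moments of $\zeta$ and the value of $E\omega^2$ are direct computations. Since $\Lambda=(X|X|-X'|X'|)/(X-X')$, we have $E\Lambda=L$. With $y=d^2/r^2$,
$$\frac{\omega^2}{\Lambda^2}\le\frac{1+3y}{3(1+y)^2}\le\frac38,$$
and $y=1$ when $XX'\ge0$. ∎

In particular, we recover the inequality $D(W,W^*)\le L/2$ of [4, 10]. Stein's equation and (1.2) also give
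$$Eh(W)-Eh(Z)=Eg(W)-Eg(W^*)=E[\zeta g'(W^*)].\tag{1.4}$$

## 2. Reduction to bounded summands

The case $v=\sigma^2$ of the following lemma is due to Tyurin [10].

**Lemma 2.1.** *Let $EY=0$, $EY^2=v\ge\sigma^2>0$ and $|u'''|\le1$. Then*
$$\Bigl|Eu(Y)-Eu(\sigma Z)-\frac{v-\sigma^2}2Eu''(\sigma Z)\Bigr|\le\frac16E|Y|^3 .$$

*Proof.* Let $\rho=E|Y|^3/v<\infty$. By scaling, $D(Y^*,Y)\le\rho/2$. We claim that also $D(Y^*,\sigma Z)\le\rho/2$.

This distance is convex in $\sigma$ and equals $E|Y^*|=\rho/2$ at $\sigma=0$. It therefore suffices to treat $\sigma^2=v$, and we may take $v=1$. Then $|q|\le1$ gives
$$Eh(Y^*)-Eh(Z)=E[Yf(Y)]-E[Y^*f(Y^*)]\le D(Y,Y^*),$$
which proves the claim.

The function $p_t(y)=Eu''(ty+\sqrt{1-t^2}\,\sigma Z)$ is $t$-Lipschitz, and $Ep_t(\sigma Z)=Eu''(\sigma Z)$. Differentiate $Eu(tY+\sqrt{1-t^2}\,\sigma Z)$ in $t$, with $Z$ independent of $Y$. The quantity to be bounded becomes
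$$\int_0^1t\Bigl[\sigma^2\bigl(Ep_t(Y^*)-Ep_t(Y)\bigr)+(v-\sigma^2)\bigl(Ep_t(Y^*)-Ep_t(\sigma Z)\bigr)\Bigr]dt.$$
Its absolute value is at most $v\rho/6$. ∎

**Lemma 2.2.** *Let $\Omega$ be a polynomial with nonnegative coefficients and $\Omega(0)=0<\Omega'(0)$. Suppose that $\delta>\Omega(L)$ for some sum. Then there are $\gamma>1$, a sum $W$ with nonzero, finitely supported summands, and a 1-Lipschitz $h$ such that*
$$\delta=Eh(W)-Eh(Z)=\gamma\Omega(L).$$
*Furthermore, every centered independent sum $S$ with no more terms than $W$, with variance $V>0$ and with sum of absolute third moments $B$, satisfies*
$$D(S,\sqrt VZ)\le\mathcal C(B,V):=\gamma\sqrt V\,\Omega(BV^{-3/2}).\tag{2.1}$$

*Proof.* Fix $n$ for which a violation occurs. Let $\gamma$ be the supremum of $\delta/\Omega(L)$ over sums of $n$ terms, zero terms being allowed. Since $\delta\le2$ and $L\ge n^{-1/2}$, $\gamma$ is finite and $L$ is bounded along a maximizing sequence.

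Along a subsequence the summands converge in distribution, with uniformly integrable squares. The variances and $\delta$ converge, and $L$ is lower semicontinuous, so the supremum is attained. Choose $h$ attaining $\delta$.

Richter's theorem [8] states that the expectations of finitely many integrable functions can be reproduced by a finitely supported law. Apply it to each $X_i$ in turn, with the functions $x$, $x^2$, $|x|^3$ and $Eh(W_i+x)$, and then delete the zero terms. This preserves $L$ and $Eh(W)$, and hence extremality. Scaling gives (2.1). ∎

We call such a $W$ *extremal*. Let $[-a_i,b_i]$ be the convex hull of the support of $X_i$, and let $Y_i$ have the mean zero law on $\{-a_i,b_i\}$. Put
$$v_i=a_ib_i,\qquad\rho_i=\frac{a_i^2+b_i^2}{a_i+b_i}.$$
Then $EY_i^2=v_i$ and $E|Y_i|^3=\rho_iv_i$. Also
$$v_i\le\rho_i^2,\qquad a_i+b_i\le2\rho_i,\qquad\max(a_i,b_i)\le\frac{1+\sqrt2}2\rho_i.\tag{2.2}$$
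By convexity, $\dot V=v_i-\sigma_i^2$ and $\dot B=\rho_iv_i-\beta_i$ are nonnegative. We have $\dot V=0$ only if $X_i$ has the law of $Y_i$.

Let $\tau_i=(1-\sigma_i^2)^{1/2}$. When $\tau_i>0$, define
$$u_i(x)=Eh(x+\tau_iZ),\qquad\Gamma_i=\mathcal C(L,1)-\mathcal C(L-\beta_i,\tau_i^2),$$
$$R_i(Y)=Eu_i(Y)-Eu_i(\sigma_iZ)-\tfrac12(EY^2-\sigma_i^2)Eu_i''(\sigma_iZ).$$
Since $|u_i'''|\le E|Z^2-1|/\tau_i^2=4\varphi(1)/\tau_i^2$, Lemma 2.1 gives, for $Y=X_i$ and $Y=Y_i$,
$$|R_i(Y)|\le\kappa\,\tau_i^{-2}E|Y|^3,\qquad\kappa=\tfrac23\varphi(1)<0.16132.\tag{2.3}$$

**Lemma 2.3.** *Let $W$ be extremal. If $\tau_i>0$, then*
$$\Gamma_i\le R_i(X_i),\qquad\Gamma_i+\mathcal C_B(L,1)\dot B+\mathcal C_V(L,1)\dot V\le R_i(Y_i),\tag{2.4}$$
*where subscripts on $\mathcal C$ denote partial derivatives. If $\mathcal C(B,V)=CB/V$, then, for any value of $\tau_i$,*
$$\dot B-L\dot V\le0.18876\,\dot V/C.\tag{2.5}$$

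*Proof.* Let $H(V)=Eh(\sqrt VZ)$. Replace the law of $X_i$ by $(1-t)\mathcal L(X_i)+t\mathcal L(Y_i)$. This is a probability law for small $t$ of either sign, since the atoms of $Y_i$ are atoms of $X_i$. The expectation of $h$ at the new sum is affine in $t$. By (2.1) it is at most
$$G(t)=H(1+t\dot V)+\mathcal C(L+t\dot B,1+t\dot V),$$
with equality at $t=0$. Hence, with $Y_i$ independent of $W_i$,
$$Eh(W_i+Y_i)=G(0)+G'(0),\qquad G''(0)\ge0.$$

Applying (2.1) to $W_i$ gives
$$Eh(W_i+Y)\le Eu_i(Y)+\mathcal C(L-\beta_i,\tau_i^2)$$
for $Y=X_i$ and $Y=Y_i$. Since $H(1)=Eu_i(\sigma_iZ)$ and $H'(1)=\frac12Eu_i''(\sigma_iZ)$, we obtain (2.4).

When $\mathcal C=CB/V$, we have $G''(0)=H''(1)\dot V^2-2C\dot V(\dot B-L\dot V)$. Now (2.5) follows from
$$\tfrac12H''(1)=\tfrac18E[(Z^3-3Z)h'(Z)]\le\tfrac18\bigl(2\varphi(0)+8\varphi(\sqrt3)\bigr)<0.18876.\qquad∎$$

*Proof of Lemma 1.1.* Take $W$ extremal for $\Omega(L)=\frac23L$, so that $\mathcal C=CB/V$ with $C>2/3$. By (2.5),
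$$\dot B-L\dot V\le0.2832\,\dot V.\tag{2.6}$$
Multiplying (2.4) by $\tau_i^2/C$ and using (2.3) gives
$$\beta_i-L\sigma_i^2\le0.242\,\beta_i,\qquad\beta_i-L\sigma_i^2+\tau_i^2(\dot B-L\dot V)\le0.242\,\rho_iv_i.\tag{2.7}$$
These also hold if $\tau_i=0$, since their left sides then vanish.

Suppose that $\rho_i>1.445L$. The first inequality in (2.7) gives $\beta_i<\rho_i\sigma_i^2$, so $\dot V>0$ and $\dot B\ge\rho_i\dot V$. By (2.6), $\rho_i-L\le0.2832$, and therefore $\rho_i<0.92$. The second inequality in (2.7), together with (2.6), gives
$$(\rho_i-L)v_i\le0.242\,\rho_iv_i+0.2832\,\sigma_i^2(v_i-\sigma_i^2)\le0.242\,\rho_iv_i+0.0708\,v_i^2.$$
As $v_i\le\rho_i^2<0.92\rho_i$, we get $L\ge0.6928\rho_i$, contradicting $\rho_i>1.445L$.

Thus $\rho_i\le1.445L$ for all $i$, and (2.2) yields $|X_i|\le\frac74L$. ∎

## 3. The fourth moment bound

We estimate (1.4) conditionally on $(I,X,X')$. In this section $f,g,h,\Theta$ and their derivatives are evaluated at $W^*$, and $\lambda=0.35\,\omega$.

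Let $\Psi$ and $\psi$ be Lipschitz functions of $\zeta$, depending on the triple, that vanish at both ends of the range of $\zeta$. Define
$$\alpha=\zeta-\Psi'-\psi,\qquad\mu=W^*\Psi'-\Psi-\psi',\qquad\theta=\omega^{-2}E'\bigl(\alpha^2+\tfrac23\mu^2\bigr).$$

**Lemma 3.1.** *For any such $\Psi$ and $\psi$,*
$$E'[\zeta g'-\lambda\Theta']\le M:=\frac12E'|\zeta+\Psi'-\psi|+\Bigl(\frac\theta{2.8}+0.175\Bigr)\omega .$$

*Proof.* Integration by parts in $\zeta$ gives $E'[\Psi'f]=-E'[\Psi g]$ and $E'[\psi g']=-E'[\psi'g]$. Since $g'=h'+f+W^*g$,
$$E'[\zeta g']=E'[\alpha g'+\mu g+\Psi'h'].$$
By (1.1), completion of two squares, and $|h'|\le1$,
$$\begin{aligned}\alpha g'+\mu g+\Psi'h'-\lambda\Theta'&=(\alpha+2\lambda h')g'-2\lambda g'^2+\mu g-3\lambda g^2+\Psi'h'\\&\le\frac{(\alpha+2\lambda h')^2}{8\lambda}+\frac{\mu^2}{12\lambda}+\Psi'h'\\&\le\frac{\alpha^2+\frac23\mu^2}{8\lambda}+\frac\lambda2+\frac{|\alpha+2\Psi'|}2 .\end{aligned}$$
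Now apply $E'$. ∎

**Lemma 3.2.** *The functions $\Psi$ and $\psi$ can be chosen so that $M\le0.5575\,\Lambda$.*

*Proof.* If $XX'\ge0$, take $\Psi=\psi=0$. Then $\theta=1$, and Lemma 1.3 gives
$$M\le\bigl(\tfrac14+0.53215/\sqrt3\bigr)\Lambda<0.5573\,\Lambda.$$

Suppose now that $XX'<0$. Write $\zeta=bz$, where $b\in\{-X,-X'\}$ has the sign of $\zeta$. Given the triple, $z$ is uniform on $[0,1]$ and independent of $b$. In particular, $E'b^2=3\omega^2$.

*Case 1: $\max(|X|,|X'|)\le1$.* Let $\chi(z)=\frac{36}{25}(z-\frac16)_+-z$. Then
$$\int_0^1\chi=0,\qquad\int_0^1\chi^2=\frac1{90},\qquad\int_0^1(z-\chi)^2=\frac{13}{45}.$$
Take $\psi=0$ and $\Psi=b^2\int_0^z\chi$, so that $\Psi'=b\chi(z)$. As $z+\chi\ge0$, we have
$$E'|\zeta+\Psi'|=\Lambda/2,\qquad E'\Psi'^2=\omega^2/30,\qquad E'\alpha^2=13\omega^2/15.$$

Write $W^*=W_I+y$, where $y=d+\zeta$ satisfies $|y|\le1$. Conditionally, $W_I$ is independent of $\zeta$, with mean zero and variance at most one. Integration by parts gives $-2E'[y\Psi\Psi']=E'\Psi^2$. Wirtinger's inequality on $[0,1]$ and $|b|\le1$ give $E'\Psi^2\le\pi^{-2}E'\Psi'^2$. Hence
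$$E'\mu^2\le E'\Psi'^2+E'[y^2\Psi'^2]+2E'\Psi^2\le(2+2\pi^{-2})\frac{\omega^2}{30}.$$
Thus $\theta<0.9157$, and
$$M\le\Bigl[\frac14+\Bigl(\frac{0.9157}{2.8}+0.175\Bigr)\sqrt{\frac38}\,\Bigr]\Lambda<0.5575\,\Lambda.$$

*Case 2: $\max(|X|,|X'|)>1$.* Here $\omega^2=(X^2+XX'+X'^2)/3\ge1/4$. Take $\Psi=0$ and $\psi=\frac12bz(1-z)$. Then
$$E'|\zeta-\psi|=\frac5{12}\Lambda,\qquad E'\alpha^2=\frac{31}{40}\omega^2,\qquad E'\mu^2=\frac1{12}\le\frac{\omega^2}3.$$
So $\theta\le\frac{31}{40}+\frac29<1$, and $M\le\bigl(\frac5{24}+0.53215\sqrt{3/8}\bigr)\Lambda<0.54\,\Lambda$. ∎

*Proof of Proposition 1.1.* Choose $h$ attaining $\delta$. By (1.4) and Lemmas 3.1 and 3.2,
$$\delta\le0.5575\,L+0.35\,E[\omega E'\Theta'].$$
The function $\Theta$ is Lipschitz by Lemma 1.2. The Cauchy–Schwarz inequality, (1.2) and (1.3) give
$$E[\omega E'\Theta']\le\bigl(\tfrac13L_4\operatorname{Var}\Theta(W)\bigr)^{1/2}\le\sqrt{L_4/18}.$$
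Finally, $0.35/\sqrt{18}<0.0825$. ∎

## 4. Bound for small Lyapunov ratios

The upper bound in Theorem 1.2 follows from the next result.

**Theorem 4.1.** *For every $A>5/144$ there is a $j$ such that $\delta\le\frac12L+AL^3+jL^4$ for all sums.*

Suppose this fails for some $A$. For each positive integer $j$, choose $W$ extremal for $\Omega(L)=\frac12L+AL^3+jL^4$. Limits in this section are taken as $j\to\infty$ and are uniform in $i$. The symbols $K$ and $\mathsf p$ denote constants and positive polynomials that do not depend on $j$ and may change between occurrences.

By Theorem 1.1, $\eta=\delta/L-\frac12$ lies in $(0,\frac16]$. Hence $jL^3\le\frac16$, so $L\to0$ and $\tau_i\to1$. Put
$$L'=(1+11\eta)L\max_i\tau_i^{-13}.$$
Here $\mathcal C=\gamma\bigl(B/(2V)+AB^3V^{-4}+jB^4V^{-11/2}\bigr)$. For $0\le B\le L$ and $\tau_i^2\le V\le1$, it follows that $\mathcal C_B\ge\frac12$ and $\mathcal C_V\ge-L'/2$. Using (2.4), we get
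$$\Gamma_i\ge\tfrac12(\beta_i-L'\sigma_i^2),\qquad\tfrac12(\rho_i-L')v_i\le R_i(Y_i).\tag{4.1}$$
Since $\kappa<\frac12$, (2.3) shows that $\rho_i=O(L)$. Thus $|X_i|$, $\ell$, $|d|$ and $r$ are all $O(L)$. In particular, each moment of $W_i$, and each conditional moment of $w$, converges uniformly to that of $Z$.

Let $\Delta_i$ be the distribution function of $W_i$ minus that of $\tau_iZ$. Then
$$\sup|\Delta_i|=O(L),\qquad\int\mathsf p\,|\Delta_i|=O(L).\tag{4.2}$$
The first bound is the Berry–Esseen theorem. For the second we use Rio's theorem [9, Theorem 4.1]: a standardized independent sum and its normal quantile coupling differ by at most an absolute constant times $\sqrt{L_4}$ in $L^2$. Under this coupling,
$$\int\mathsf p\,|\Delta_i|=E\Bigl|\int_{\tau_iZ}^{W_i}\mathsf p\Bigr|,$$
and the Cauchy–Schwarz inequality applies.

Extremality also forces the translates $h(\cdot+X_i)$ to be nearly optimal for $W_i$. To quantify this, define
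$$e_i(x)=\int\bigl(|\Delta_i(y)|+h'(x+y)\Delta_i(y)\bigr)dy=\|\Delta_i\|_1-Eh(W_i+x)+u_i(x).$$
The integrand is nonnegative. By (2.1), $Ee_i(X_i)\le R_i(X_i)-\Gamma_i$, so (4.1) gives
$$\mathcal E:=\sum_iEe_i(X_i)\le\tfrac12(L'-L)+\sum_iR_i(X_i)=O(L).\tag{4.3}$$

Let
$$m(y)=\frac{h(y+X)-h(y+X')}{X-X'},\qquad m=m(W_I),\qquad T=E[d^2/r].$$
The next two lemmas will each be used twice. The first use establishes that
$$\mathcal E=o(L),\qquad m\to0\text{ in probability},\qquad f,g\to0\text{ locally uniformly}.\tag{4.4}$$

**Lemma 4.1.** *Fix polynomials $P,P_1,P_2$, and let $Q=P_1f+P_2g$. Then*
$$\bigl|E'[P(w)m+Q(W^*)]-E(Ph'+Q)(Z)\bigr|\le K|d|+\xi,$$
*where $\xi\ge0$ and $\|\xi\|_2=O(L)$. Under (4.4), $\|\xi\|_2=o(L)$.*

*Proof.* Write $\langle\cdot\rangle$ for the average over $s$. The conditional expectation equals $E'\Upsilon(W_I)$, where
$$\Upsilon(y)=P(y+d/2)m(y)+\langle Q(y+d/2+s)\rangle.$$
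Note that $m(y)=\langle h'(y+d/2+s)\rangle$. If $\varphi_I$ is the density of $\tau_IZ$, then
$$\int\Upsilon\varphi_I=\int\Bigl(h'(x)\langle P(x-s)\varphi_I(x-s-d/2)\rangle+Q(x)\langle\varphi_I(x-s-d/2)\rangle\Bigr)dx.$$
Taylor expansion of the smooth factors, with $\langle s\rangle=0$ and $1-\tau_I^2=O(L^2)$, shows that this is $E(Ph'+Q)(Z)+O(|d|+L^2)$.

Replacing $\tau_IZ$ by $W_I$ costs at most $\int|\Upsilon'\Delta_I|$. By (1.1), $Q'-P_2h'$ is a combination of $f$ and $g$ with polynomial coefficients. As $f$ and $g$ are uniformly Lipschitz, the cost is at most
$$\xi=\int\mathsf p\,\bigl(|m'|+|m|+|f|+|g|+L\bigr)|\Delta_I|\,dy,$$
where all functions are evaluated at $y$.

The definition of $e_i$ gives $\ell\int|m'\Delta_I|\le e_I(X)+e_I(X')$, and we also have $\ell|m'|\le2$. By the Cauchy–Schwarz inequality and (4.2),
$$E\Bigl(\int\mathsf p\,|m'\Delta_I|\Bigr)^2\le KL\,E\frac{e_I(X)+e_I(X')}{\ell^2}\le KL\mathcal E.\tag{4.5}$$
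The other terms of $\xi$ are uniformly $O(L)$. This proves the first assertion.

Assume (4.4). Then (4.5) is $o(L^2)$. In the other terms, the region $|y|>R$ contributes $O(L/R)$ by (4.2). The region $|y|\le R$ contributes at most
$$K_RL\int\bigl(|m|+|f|+|g|+L\bigr)\varphi_I.$$
The last integral is bounded. It tends to zero in probability, because $\int|m|\varphi_I\le E'|m|+\int|m'\Delta_I|$. Let $j\to\infty$ and then $R\to\infty$. ∎

**Lemma 4.2.** *With $J=\frac{\ell^2}{48}(w-w^3)+\frac d6(w^2-1)$,*
$$\delta-\frac L2\le-\frac T5-\frac{1-\sqrt L}4E[rm^2]+E[mJ]+O(L^3).\tag{4.6}$$
*Under (4.4), the last term is $o(L^3)$.*

*Proof.* Call a term *negligible* if its expectation is $O(L^3)$ in general and $o(L^3)$ under (4.4). Functions inside $\langle\cdot\rangle$ are evaluated at $x=w+s$. By (1.4),
$$\delta=E\bigl[\langle sg'\rangle-\tfrac d2\langle g'\rangle\bigr].$$

Let $k(s)=\ell^2/8-s^2/2$ and $U=xf+(2+x^2)g$. Then
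$$k'=-s,\qquad(sk/3)'=k-\ell^2/12,\qquad q'=xh'+U.$$
Since $k$ vanishes at $\pm\ell/2$, two integrations by parts give
$$\langle sg'\rangle=\langle(s+xk)h'\rangle+\frac{\ell^2}{12}\langle U\rangle-\frac13\langle skU'\rangle.$$
Now $|U'(x)-(2+w^2)h'(x)|\le\mathsf p(w)(|f(w)|+|g(w)|+L)$. Up to a negligible term, therefore,
$$\langle sg'\rangle=\langle(s+\epsilon(s))h'\rangle+\frac{\ell^2}{12}\langle U\rangle,\qquad\epsilon(s)=k(s)\Bigl(w+\frac{1-w^2}3s\Bigr).$$

Put
$$\Xi=\ell/4-\langle sh'\rangle=\langle|s|\,|h'-\operatorname{sgn}s|\rangle.$$
Then $\ell m^2/4\le\Xi\le\ell/2$. The lower bound follows from $\langle(s+a)h'\rangle\le\langle|s+a|\rangle=\ell/4+a^2/\ell$ at $a=\ell m/2$.

The function $\epsilon$ has Lipschitz constant at most $N=K\ell(1+w^2)$. Hence
$$\langle\epsilon h'\rangle\le\langle\epsilon\operatorname{sgn}s\rangle+\epsilon(0)m+N\Xi.$$
The first term is a constant multiple of $\ell^3(1-w^2)$, and is negligible because $E'(1-w^2)=O(L^2)$. For the third term, $N\Xi\le\sqrt L\,\Xi+\ell N^5/L^2$, and $E[\ell N^5/L^2]=O(L^4)$. Since $\ell\le r$ and $|m|\le1$, we obtain, up to negligible terms,
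$$\delta\le E\Bigl[\frac r4\bigl(1-(1-\sqrt L)m^2\bigr)+\frac{\ell^2}8wm+\frac{\ell^2}{12}\langle U\rangle-\frac d2\bigl(m+\langle q\rangle\bigr)\Bigr].\tag{4.7}$$

Since $h'=f''-xf'-f$, the Hermite polynomials satisfy $E(H_ph')(Z)=-(p+1)E(H_pf)(Z)$. Gaussian integration by parts then gives
$$EU(Z)=E[(Z^3+Z)f(Z)]=-\tfrac14E[(Z^3+5Z)h'(Z)],$$
$$E(h'+q)(Z)=E[(Z^2-1)f(Z)]=-\tfrac13E[(Z^2-1)h'(Z)].$$
By Lemma 4.1, we may therefore replace $\langle U\rangle$ in (4.7) by $-\frac14(w^3+5w)m$, and $m+\langle q\rangle$ by $-\frac13(w^2-1)m$. Since $Ed^2\le KLT$, for large $j$ the error is at most
$$K(L^2+\|d\|_2)(\|d\|_2+\|\xi\|_2)\le\frac T{20}+O\bigl(L^5+L^2\|\xi\|_2+L\|\xi\|_2^2\bigr).$$
Finally, $E\Lambda=L$ means that $Er=2L-T$. This gives (4.6). ∎

*Proof of Theorem 4.1.* The variables $Z-Z^3$ and $Z^2-1$ are orthogonal, with second moments $10$ and $2$. Convergence of the conditional moments of $w$ gives
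$$E\frac{J^2}r\le(1+o(1))\Bigl(\frac5{1152}E\ell^3+\frac T{18}\Bigr).\tag{4.8}$$
First use $mJ\le rm^2/8+2J^2/r$ in (4.6). As $\delta>L/2$ and $\frac19<\frac15$, we conclude that
$$\delta-L/2=O(L^3),\qquad T=O(L^3),\qquad E[rm^2]=O(L^3).\tag{4.9}$$
In particular, $L'=(1+o(1))L$.

We now verify (4.4). For a fixed polynomial $P$, (4.9) gives $E[rP(w)m]=O(L^2)$. Lemma 4.1 and $Er\ge L$ then give $E(Ph')(Z)=O(L)$. Thus $h'\to0$ weakly in $L^2(\varphi\,dx)$, and $h-h(0)\to0$ locally uniformly. The formula for $f$ and Stein's equation show that $f,g\to0$ locally uniformly.

Dominated convergence also gives
$$u_i'''(0)=\tau_i^{-3}E\bigl[H_3(Z)(h(\tau_iZ)-h(0))\bigr]\to0.$$
As $u_i''''$ is uniformly bounded, Taylor's theorem gives, for $Y=X_i$ and $Y=Y_i$,
$$R_i(Y)=\tfrac16u_i'''(0)EY^3+O(EY^4)=o(E|Y|^3).$$
Hence (4.3) gives $\mathcal E=o(L)$. Likewise, (4.1) and (2.2) give
$$\ell\le2\max_i\rho_i\le(2+o(1))L.\tag{4.10}$$
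On the other hand, $E\ell\ge Er-E|d|=2L-O(L^2)$, so $\ell/L\to2$ in probability. With (4.9), this shows that $m\to0$ in probability, completing the proof of (4.4).

Now apply (4.6) with remainder $o(L^3)$, using
$$mJ\le\frac{1-\sqrt L}4rm^2+\frac{J^2}{(1-\sqrt L)r}.$$
By (4.8) and (4.10),
$$\delta-\frac L2\le\frac5{1152}E\ell^3+o(L^3)\le\Bigl(\frac5{144}+o(1)\Bigr)L^3.$$
This contradicts $\delta>L/2+AL^3$. ∎

## 5. Lower bound

Let each $X_i$ take the values $\pm n^{-1/2}$ with equal probability. Then $L=n^{-1/2}$, and $W$ is supported on a symmetric lattice $\mathbb L$ of span $2L$. Uniformly for bounded $y\in\mathbb L$, Stirling's formula and Taylor's theorem give
$$P(W=y)=2L\varphi(y)\Bigl(1-\frac{L^2}{12}H_4(y)+O(L^4)\Bigr),$$
$$P(|Z-y|<L)=2L\varphi(y)\Bigl(1+\frac{L^2}6H_2(y)+O(L^4)\Bigr).$$
Let $x$ be a midpoint of two adjacent lattice points. Summing over $|y|<|x|$ and using symmetry, we find that, uniformly for bounded $x$,
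$$z_x:=\Phi^{-1}(F_n(x))=x+\frac{L^2}{12}(x^3-x)+o(L^2).$$

Couple $W=F_n^{-1}(\Phi(Z))$, so that $\delta=E|W-Z|$. We always have $|W-Z|\ge\operatorname{dist}(Z,\mathbb L)$. The Fourier series of this periodic distance function gives
$$E\operatorname{dist}(Z,\mathbb L)=L/2+O(e^{-n}).$$
For bounded $x$ and large $n$, if $Z$ lies between $x$ and $z_x$, then $W$ lies on the other side of $x$. In that case $|W-Z|-\operatorname{dist}(Z,\mathbb L)\ge2|Z-x|$. These intervals are disjoint, so for each fixed $R$,
$$\delta-\frac L2\ge\sum_{|x|\le R}\varphi(x)(z_x-x)^2+o(L^3)=\frac{L^3}{288}\int_{-R}^R(x^3-x)^2\varphi(x)\,dx+o(L^3).$$
The integral tends to $10$ as $R\to\infty$. Hence
$$\delta\ge\frac L2+\Bigl(\frac5{144}-o(1)\Bigr)L^3.$$
Taking $n=\lceil t^{-2}\rceil$ completes the proof of Theorem 1.2.

## 6. Remarks

The best universal constant now satisfies
$$0.535377\ldots\le c(\infty)\le\tfrac23.$$
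It is natural to conjecture that the lower bound is the true value. Theorem 1.2 excludes counterexamples with small $L$, and Theorem 4.1 is proved by contradiction, so we give no numerical threshold. The conjecture itself remains open.

Theorem 1.1 also applies in the limit to Poisson variables. If $N_\lambda$ is Poisson with mean $\lambda$, binomial approximation gives $D(N_\lambda-\lambda,\sqrt\lambda Z)\le2/3$ for every $\lambda>0$. The bound given in [2] is $0.968$.
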